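# All degenerate-kernel solutions of the two-dimensional Kaup–Kupershmidt and Sawada–Kotera equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction constraints of the $\bar\partial$-dressing method for the 2+1-dimensional Kaup–Kupershmidt and Sawada–Kotera equations are solved completely for degenerate kernels with holomorphic functional parameters. Besides symmetric determinants and Pfaffians, a further class of solutions appears, with a Wronskian factor defined by an element of the Weyl algebra. This factor is unnecessary when the parameters are entire of order at most one, and the bound is sharp. For the Kaup–Kupershmidt equation, all real nonsingular solutions with parameters of exponential type are found, and real nonsingular solutions of the new class are constructed.

## I. Introduction

The dressing methods of Zakharov, Shabat and Manakov [1] produce solutions of 2+1-dimensional integrable equations that depend on arbitrary functions. When the equation is a reduction of a larger system, the main problem is to decide which kernels respect the reduction.

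We study this problem for the equations of Konopelchenko and Dubrovsky [2],
$$u_t+u_{xxxxx}+\gamma u_xu_{xx}+5uu_{xxx}+5u^2u_x+5u_{xxy}-5\partial^{-1}u_{yy}+5uu_y+5u_x\partial^{-1}u_y=0, \tag{1}$$
where $\partial=\partial_x$. The Kaup–Kupershmidt equation (2DKK) has $\gamma=25/2$, and the Sawada–Kotera equation (2DSK) has $\gamma=5$. They belong to the CKP and BKP hierarchies [3]. Their Lax operators have the form
$$L_1=\partial_y+\partial^3+u\partial+v,\qquad L_2=\partial_t-9\partial^5+w_3\partial^3+w_2\partial^2+w_1\partial+w_0, \tag{2}$$
with $v=u_x/2$ for 2DKK and $v=0$ for 2DSK.

Put $\varepsilon=0$ for 2DKK, $\varepsilon=1$ for 2DSK, and $J=\partial^\varepsilon$. Let $*$ denote the formal transpose. Equation (1) is the condition $[L_1,L_2]=0$ for a pair (2) with the symmetry
$$L_j^*J=-JL_j,\qquad j=1,2. \tag{3}$$
The primitive $\partial^{-1}u_y$ is the one that occurs in $w_1$.

Dubrovsky, Topovsky and Basalaev [4], continuing [5], found several families of degenerate kernels that satisfy the reductions. Their conditions are sufficient ones, and they examined nonsingularity for the smallest ranks. Their solutions are symmetric Gram determinants or squares of Pfaffians, as are those of [6–8]. The $\bar\partial$-method has since been applied to these equations in [9].

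In Nimmo's formulation [7], the reduction is secured by imposing $W^*JW=J$ on the dressing operator $W$. Krichever and Zabrodin [10] characterize CKP tau functions by a constraint imposed for *all* odd times. Equation (1) supplies a constraint in three variables only. That three variables can behave differently from the whole hierarchy was recently shown, for regularity of BKP solitons, by Huang, Han and Li [11].

Here we find all solutions of the three-variable constraint, for every rank. The condition $W^*JW=J$ turns out not to be necessary, even up to a gauge factor. To our knowledge, Theorems 1–5 below are new. Two tools are borrowed: the Orlov–Schulman operator [12], and the factorization of a self-adjoint operator along a Lagrangian subspace of its kernel [13]. Darboux transformations of Airy operators were studied in connection with bispectrality in [13, 14].

Section II collects the dressing formulas. Section III gives the classification and the new class of solutions. Section IV treats parameters of order at most one. Section V deals with nonsingular and periodic solutions, and Section VI contains conclusions.

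## II. Basic formulas of the dressing method for 2DKK and 2DSK equations

Unless they are declared entire, functions are holomorphic near a base point $(x_0,y_0,t_0)\in\mathbb C^3$, which may be moved to a nearby generic point. Put
$$D_1=\partial_y+\partial^3,\qquad D_2=\partial_t-9\partial^5,\qquad F(\lambda)=i(\lambda x+\lambda^3y+9\lambda^5t).$$
A function annihilated by $D_1$ and $D_2$, such as $e^{F(\lambda)}$, is called *free*. A holomorphic solution of evolution equations in $y$ and $t$ is determined by its values at one pair $(y,t)$. We use this fact repeatedly.

**Operators of finite rank.** A formal pseudodifferential operator $R$ has *finite rank* if its negative part is $R_-=\varphi\partial^{-1}a$, with a row $\varphi$ and a column $a$. This part vanishes exactly when $\varphi(x)a(x')\equiv0$. For a function $G$ and a differential operator $B$,
$$\partial^{-1}G_x\partial^{-1}=G\partial^{-1}-\partial^{-1}G,\qquad (B\varphi\partial^{-1}a)_-=(B\varphi)\partial^{-1}a,\qquad(\varphi\partial^{-1}aB)_-=\varphi\partial^{-1}(B^*a). \tag{4}$$
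Hence operators of finite rank form a ring closed under $*$. By variation of constants, this ring contains the inverses of differential operators.

**Gram operators.** A *background* is a commuting pair $K_j=\partial_{s_j}+B_j$, where $(s_1,s_2)=(y,t)$ and the $B_j$ are differential operators in $x$. Define the bilinear expression $[f,h]_j$ by $\partial[f,h]_j=fB_jh-(B_j^*f)h$.

Take a column $a$ and a row $b$ of length $N$ with $K_j^*a=0$ and $K_jb=0$. These are the *functional parameters*. The system
$$\Omega_x=ab,\qquad\Omega_{s_j}=-[a,b]_j \tag{5}$$
is compatible. If $\tau=\det\Omega\not\equiv0$, the *data* $(a,b,\Omega)$ define the *Gram operator*
$$W=1-b\Omega^{-1}\partial^{-1}a,\qquad W^{-1}=1+b\,\partial^{-1}\Omega^{-1}a. \tag{6}$$
It is standard that $WK_jW^{-1}$ is again a background [7, 15]. Over the background $D_j$ one obtains a pair (2) with $u=3\partial^2\ln\tau$.

The degenerate kernels of [4] give the wave function $We^{F}$ with $b=\alpha^T$, $a=\beta/2$ and $\Omega=A^T$, where $A_{lk}=\delta_{lk}+\frac12\partial^{-1}(\alpha_l\beta_k)$. We leave the constants of integration in $\Omega$ arbitrary.

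A Gram operator over $D_j$ is *admissible* if $v=u_x/2$ (2DKK) or $v=0$ (2DSK). This is exactly the nonlinear constraint on the wave function in [4, 5]. Data are *minimal* if the components of $a$ are linearly independent, and so are those of $b$.

**Lemma 1.** *Any data can be made minimal without changing $W$. For minimal data and each fixed $(y,t)$, the function $\tau$ is not identically zero in $x$, and each of $a$, $b$, $\Omega^{-1}a$, $b\Omega^{-1}$ has linearly independent components.*

*Proof.* If $ca=0$ for a constant row $c\ne0$, then $c\Omega$ is constant and nonzero. After constant changes of bases, $a_1=0$ and the first row of $\Omega$ is $(1,0,\dots,0)$. Deleting the first row and column does not change $W$. A relation in $b$ is removed in the same way.

For minimal data, independence of $a$ and $b$ holds at each $(y,t)$ by uniqueness. Suppose that $\tau\equiv0$ in $x$. On a disc where $\Omega$ has constant rank, let $c(x)$ and $d(x)$ be frames of its left and right kernels. Then $(ca)(bd)=c\Omega_xd=0$, so $ca\equiv0$ or $bd\equiv0$. In the first case $c_x\Omega=0$, so the left kernel is constant and gives a relation in $a$. The second case is symmetric.

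Finally, if $b\Omega^{-1}c=0$ with $c$ constant, then $d=\Omega^{-1}c$ is constant and $bd=0$. Conversely, if $bd=0$ with $d$ constant, then $c=\Omega d$ is constant. The same argument applies to $\Omega^{-1}a$. This last step uses only $\Omega_x=ab$. ∎

**Lemma 2.** *Let $V=1+O(\partial^{-1})$ have finite rank, and let $\tilde K_j=VK_jV^{-1}$ be differential. Then $V$ is a Gram operator over $K_j$.*

*Proof.* Write $V=1+\varphi\partial^{-1}a$, where $\varphi$ and $a$ have independent components. The negative part of $\tilde K_jV=VK_j$ is
$$(\tilde K_j\varphi)(x)\,a(x')=\varphi(x)\,(K_j^*a)(x').$$
So $K_j^*a=\Lambda_ja$ with $\Lambda_j$ independent of $x$. This connection is flat because the $K_j$ commute. A change of basis depending on $(y,t)$ therefore gives $K_j^*a=0$.

Choose an invertible solution of $\Omega_x=-a\varphi\,\Omega$ and put $b=-\varphi\Omega$. Then $\Omega_x=ab$, and $V$ has the form (6). Apply the preceding argument to $K_jV^{-1}=V^{-1}\tilde K_j$. After replacing $(b,\Omega)$ by $(b\Gamma,\Omega\Gamma)$ with a suitable $\Gamma(y,t)$, we get $K_jb=0$.

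It remains to show that the $x$-independent matrix $Z_j=\Omega_{s_j}+[a,b]_j$ vanishes. Fix $(y,t)$, and let $V'$ be built from the solution of (5) that equals $\Omega$ there. Both $V$ and $V'$ satisfy $V_{s_j}=(VB_jV^{-1})_-V$. So at this $(y,t)$,
$$0=V_{s_j}-V'_{s_j}=b\Omega^{-1}Z_j\Omega^{-1}\partial^{-1}a.$$
Independence gives $Z_j=0$. ∎

**Self-dual data.** Suppose that the background has the symmetry (3). Call data *self-dual* if
$$\text{2DKK: }\ a=b^T,\ \ \Omega^T=\Omega;\qquad\qquad\text{2DSK: }\ a=b_x^T,\ \ \Omega+\Omega^T=b^Tb. \tag{7}$$
The row $b$ is arbitrary, and the conditions on $\Omega$ restrict only its constants of integration. For 2DSK, $2^N\tau=\det(\Sigma+b^Tb)$ with $\Sigma=\Omega-\Omega^T$. This is the square of $\operatorname{Pf}\Sigma$ for even $N$, and of the Pfaffian of $\Sigma$ bordered by $b$ for odd $N$.

**Lemma 3.** *Over such a background, a Gram operator satisfies $V^*JV=J$ if and only if it has self-dual data. These can be taken minimal.*

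*Proof.* We have $V^{*-1}=1-a^T\Omega^{-T}\partial^{-1}b^T$. The differential parts of $JV$ and $V^{*-1}J$ always agree. Their negative parts agree if and only if
$$\big(J(b\Omega^{-1})\big)(x)\,a(x')=(-1)^\varepsilon\big(a^T\Omega^{-T}\big)(x)\,(Jb^T)(x'). \tag{8}$$
When $Jb^T=\Lambda a$ with $\Lambda$ constant, multiplication by $\Omega$ shows that the coefficients of $a(x')$ in (8) agree exactly when $a^T\Omega^{-T}E=0$. Here
$$E=\Omega^T\Lambda^T-\Lambda\Omega\quad(\varepsilon=0),\qquad E=\Omega^T\Lambda^T+\Lambda\Omega-b^Tb\quad(\varepsilon=1).$$
Self-dual data have $\Lambda=1$ and $E=0$. This proves the known sufficiency.

Conversely, let (8) hold for minimal data. Lemma 1 gives $Jb^T=\Lambda a$ with $\Lambda$ independent of $x$. Both $Jb^T$ and $a$ are annihilated by $K_j^*$, so $\Lambda$ is constant. Direct differentiation gives $E_x=0$, and hence $E=0$ by Lemma 1.

The matrix $\Lambda$ is invertible. For $\varepsilon=0$ this follows from the independence of $b$. For $\varepsilon=1$, if $c\Lambda=0$ then $0=cEc^T=-(bc^T)^2$, so $c=0$. The data $(\Lambda a,b,\Lambda\Omega)$ are self-dual. ∎

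All kernels of [4] satisfy $Jb^T=\Lambda a$ and $E=0$, with $\Lambda$ symmetric for 2DKK and antisymmetric for 2DSK. We call a solution *classical* if it is given by self-dual data over $D_j$, of any rank and with any holomorphic parameters.

## III. Solutions of 2DKK and 2DSK equations with arbitrary functional parameters

**The condition of reduction.** For any invertible operator $U$, the pair $L_j=UD_jU^{-1}$ satisfies
$$L_j^*J+JL_j=-U^{*-1}\,[D_j,\,U^*JU]\,U^{-1}. \tag{9}$$
An operator $R=\sum_{j\ge0}r_j\partial^{m-j}$ commutes with $D_1$ if and only if
$$3r_{j,x}+3r_{j-1,xx}+r_{j-2,xxx}+r_{j-2,y}=0\qquad\text{for all }j. \tag{10}$$

**Lemma 4.** *Let $W$ be a Gram operator over $D_j$, and put $S=W^*JW$. Then $W$ is admissible if and only if $[D_1,S]=0$. In that case $[D_2,S]=-d(t)S$ for some function $d$, and $u$ solves (1). If $S$ does not depend on $y$, then $d=0$.*

*Proof.* For $j=1$ the left side of (9) is $2v-u_x$ when $\varepsilon=0$, and $2v\partial+v_x$ when $\varepsilon=1$. This proves the first claim.

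Write $S=\sum r_j\partial^{\varepsilon-j}$. Here $r_0=1$, and $r_1=0$ because $S^*=(-1)^\varepsilon S$. Then (10) gives $r_{2,x}=r_{3,x}=0$ and $3r_{4,x}=-r_{2,y}$. So $[D_2,S]=15r_{2,y}\partial^\varepsilon+\cdots$.

By (9), the differential operator $L_2^*J+JL_2$ has order at most $\varepsilon$, and its coefficient of $\partial^\varepsilon$ is $d=-15r_{2,y}$, which is independent of $x$. It has the same parity under $*$ as $J$, so it equals $dJ$. Thus $[D_2,S]=-dS$. Commuting with $D_1$ gives $d_y=0$. The commuting pair $L_1,\ L_2-d/2$ satisfies (3). ∎

**Lemma 5.** *Let $R$ have finite rank and commute with $D_1$. Then its coefficients are polynomials in $x$. At $(y_0,t_0)$ there is a nonzero $Q\in\mathbb C[x][\partial]$ with $QR\in\mathbb C[x][\partial]$. If $R$ has constant coefficients, it is a rational function of $\partial$.*

*Proof.* The first claim follows from (10) by induction. If $R_-=\varphi\partial^{-1}a$, the operators $(\partial^lR)_-=\varphi^{(l)}\partial^{-1}a$, $l\geq0$, are linearly dependent over meromorphic functions. Their coefficients lie in $\mathbb C[x]$, so they are dependent over $\mathbb C[x]$. A relation $\sum q_l(\partial^lR)_-=0$ gives $Q=\sum q_l\partial^l$. For constant coefficients, the $q_l$ can be taken constant. ∎

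**Wronskian seeds.** The operator
$$M=x-3y\partial^2+45t\partial^4$$
commutes with $D_1$ and $D_2$, and satisfies $M^*=M$ and $[\partial,M]=1$. Let $\mathcal A$ be the Weyl algebra generated by $\partial$ and $M$.

Take a nonzero $P\in\mathcal A$ with $P^*=(-1)^\varepsilon P$. Its order has the form $2n+\varepsilon$, and its leading coefficient is a polynomial $p(t)$. Since $P$ commutes with $D_j$, the free solutions of $Pf=0$ form a space $E_P$ of dimension $2n+\varepsilon$ wherever $p\ne0$.

The Lagrange form of $P$ is defined by $\partial\langle f,h\rangle_P=hPf-fP^*h$. On $E_P$ it is nondegenerate and independent of $x$. It is antisymmetric for $\varepsilon=0$ and symmetric for $\varepsilon=1$.

It is also independent of $y$ and $t$. Indeed, let $P$ have positive order and let the row $f$ be a basis of $E_P$. Then $P^{-1}=fC\partial^{-1}f^T$, where $C^{-1}$ is the matrix of the form up to sign. The relation $[D_j,P^{-1}]=0$ gives $C_{s_j}=0$.

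Choose an isotropic subspace of $E_P$ of dimension $n$, with basis $f_1,\dots,f_n$. Let $W_0$ be the monic differential operator of order $n$ with this kernel. Then
$$P=(-1)^np(t)\,W_0^*JW_0. \tag{11}$$

To prove (11) we follow the argument of [13]. Write $P=YW_0$. For $f,h\in\ker W_0$,
$$0=\langle f,h\rangle_P=\langle f,Y^*h\rangle_{W_0},\qquad Y^*h\in\ker W_0^*.$$
The pairing of $\ker W_0$ with $\ker W_0^*$ is nondegenerate, so $Y^*h=0$. Hence $P=W_0^*J'W_0$ with $J'$ differential of order $\varepsilon$. The leading coefficient and the parity of $P$ force $J'=(-1)^npJ$.

Put $U_0=\sqrt{(-1)^np}\;W_0$, so that $U_0^*JU_0=P$. By Darboux covariance [15],
$$K_j=U_0D_jU_0^{-1} \tag{12}$$
is a background. By (9) it has the symmetry (3). We call $(P;f_1,\dots,f_n)$ a *seed*.

**Theorem 1.** *Near a generic point, the solutions of 2DKK and 2DSK given by admissible Gram operators are exactly the functions*
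$$\boxed{\,u=3\,\partial^2\ln\big(\operatorname{Wr}(f_1,\dots,f_n)\,\det\Omega\big)\,} \tag{13}$$
*where $(P;f_1,\dots,f_n)$ is a seed and $\Omega$ belongs to self-dual data (7), of any size $N\ge0$, over the background (12). The choice $P=J$ gives the classical solutions.*

*Proof.* Let $V$ be the Gram operator of such data, and put $U=VU_0$. Lemma 3 gives $U^*JU=P$, so the pair $UD_jU^{-1}$ satisfies (3). If $U=c(t)(\partial^n+\omega\partial^{n-1}+\cdots)$, the potential in $UD_1U^{-1}$ is $-3\omega_x$, which is (13). The operator $c^{-1}U\partial^{-n}$ has finite rank and gives the same $L_1$. By Lemma 2 it is an admissible Gram operator.

Conversely, let $W$ be admissible. With $d$ from Lemma 4, choose a nonvanishing $g(t)$ with $g'=dg$. Then $T=gW^*JW$ commutes with both $D_j$.

At $(y_0,t_0)$ the operators $\partial$ and $M$ generate $\mathbb C[x][\partial]$. So Lemma 5 provides $Q,Q'\in\mathcal A$, with $Q\ne0$, such that $QT=Q'$ at $(y_0,t_0)$. The difference $QT-Q'$ commutes with $D_j$, and therefore vanishes identically.

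Now put
$$P=QTQ^*=Q'Q^*\in\mathcal A,\qquad U=\sqrt g\,WQ^*.$$
Then $P\neq0$, $P^*=(-1)^\varepsilon P$ and $U^*JU=P$. Moreover, $UD_1U^{-1}=L_1$ and $UD_2U^{-1}=L_2-d/2$.

Complete $P$ to a seed and set $V=UU_0^{-1}$. Then $V^*JV=J$, so $V=1+O(\partial^{-1})$ after a choice of sign. Also $V$ has finite rank and conjugates (12) to a differential pair. By Lemmas 2 and 3 it has self-dual data, and $U=VU_0$ gives (13). ∎

**Solutions that are not classical.** The Wronskian factor cannot in general be absorbed into the determinant. Consider
$$P=\partial^{2n+\varepsilon}+\tfrac12(MJ+JM),\qquad n\ge3, \tag{14}$$
and, for 2DKK,
$$P=\partial^{2n}+M^2,\qquad n\ge6\text{ even}. \tag{15}$$

**Theorem 2.** *For $P$ given by (14) or (15), none of the solutions (13) is classical.*

*Proof.* Suppose that $U=VU_0$ gives the same $u$ as a Gram operator $V_c$ over $D_j$ with $V_c^*JV_c=J$. The two operators give the same $L_1$. So $R=V_c^{-1}U$ commutes with $D_1$, has finite rank, and satisfies $R^*JR=P$. By Lemma 5, at $(y_0,t_0)$ it lies in the skew field of fractions of $\mathbb C[x][\partial]$.

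Give $\partial$ weight 1. Give $x$ weight $2n$ in case (14) and weight $n$ in case (15). The top-weight symbol $\sigma$, with values in $\mathbb C(x,k)$, is multiplicative on this skew field, and $\sigma(R^*)(x,k)=\sigma(R)(x,-k)$. Hence
$$\sigma(P)=k^\varepsilon\,\sigma(R)(x,k)\,\sigma(R)(x,-k).$$
Every irreducible polynomial that is even in $k$ occurs on the right with even multiplicity.

However, $\sigma(M)=x$. So $\sigma(P)=k^\varepsilon(x+k^{2n})$ in case (14), and $\sigma(P)=(x+ik^n)(x-ik^n)$ in case (15). Each has a simple irreducible factor that is even in $k$. This is a contradiction. ∎

The simplest case of (14) for 2DKK has $n=3$ and $N=0$. Here $u=3\partial^2\ln\operatorname{Wr}(f_1,f_2,f_3)$, where the $f_j$ span any Lagrangian subspace of the free solutions of
$$f^{(6)}+45tf^{(4)}-3yf''+xf=0.$$
These are the higher Airy integrals $\int e^{F(\lambda)-i\lambda^7/7}\,d\lambda$.

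## IV. Solutions with functional parameters of order at most one

In this section the parameters are entire, and their order and type refer to $x$ at fixed $(y,t)$. Compactly supported kernels give parameters of exponential type. This includes all kernels made of delta functions and their derivatives.

We use Gundersen's estimate [16, Corollary 1]. If $\theta\not\equiv0$ is meromorphic of finite order $\rho$ and $\delta>0$, then $\theta^{(l)}/\theta=O(|x|^{l(\rho-1+\delta)})$ as $x\to\infty$ along almost every ray.

Call an operator *slow* if, for each fixed $(y,t)$, its coefficients and all their $x$-derivatives are $O(|x|^\delta)$ along almost every ray, for every $\delta>0$. Products, transposes and inverses of monic slow operators are slow.

**Lemma 6.** *A Gram operator with parameters of order at most one is slow.*

*Proof.* Take minimal data. The components of $b\Omega^{-1}$ are meromorphic of order at most one. Let $Q_1$ be the monic operator of order $N$ that annihilates them. Then $Q_2=Q_1W$ is differential, monic and of order $N$. Since $Q_2W^{-1}$ is differential, (6) gives $Q_2b=0$.

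Thus each $Q_i$ is a product of factors $\partial-\theta'/\theta$, where the $\theta$ are ratios of consecutive Wronskians of functions of order at most one. These factors are slow by Gundersen's estimate. So $W=Q_1^{-1}Q_2$ is slow. ∎

**Theorem 3.** *A Gram operator $W$ over $D_j$ with parameters of order at most one is admissible if and only if*
$$W=V\,r(\partial),$$
*where $r$ is rational, $r(\infty)=1$, and $V$ has self-dual data. The parameters of $V$ have order at most one, and are of exponential type if those of $W$ are. In particular, the solution is classical.*

*For every $\delta>0$, both equations have nonclassical solutions given by admissible Gram operators with entire parameters of order less than $1+\delta$.*

*Proof.* The factor $r(\partial)$ does not change $L_j$, so the condition is sufficient.

Let $W$ be admissible. The operator $S=W^*JW$ is slow, and its coefficients are polynomials in $x$. Hence they do not depend on $x$. By (10) they do not depend on $y$, and by Lemma 4 they do not depend on $t$.

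By Lemma 5 and the parity of $S$, we have $S=Js(\partial)$, where $s$ is an even rational function with $s(\infty)=1$. Write
$$s(k)=\prod_j\frac{k^2-p_j^2}{k^2-q_j^2},\qquad r(k)=\prod_j\frac{k-p_j}{k-q_j}.$$
Then $V=Wr(\partial)^{-1}$ satisfies $V^*JV=J$. By Lemmas 2 and 3 it has minimal self-dual data.

To control their growth, fix $(y_0,t_0)$. We have $(\partial-p)^{-1}=e^{px}\partial^{-1}e^{-px}$. By (4), multiplication on the right by $(\partial-q)(\partial-p)^{-1}$ adds to the right factors $a$ only the functions $e^{-px}$ and $e^{-px}\int^xae^{px}dx$. These stay in the same growth class, and so does $b$ by (7).

Any function $f(x)$ of either class extends to the entire free function $\exp\big(-(y-y_0)\partial^3+9(t-t_0)\partial^5\big)f$ of the same class. Convergence of this series follows from Cauchy's estimates, for which any order below $5/4$ suffices. By uniqueness, these extensions are the parameters of $V$.

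For the last claim, take $P$ from (14) and $N=0$. Since $P$ is monic with polynomial coefficients, the $f_j$ are entire in $(x,y,t)$. Solutions of a monic equation $f^{(m)}+\sum c_jf^{(j)}=0$ with polynomial coefficients have order at most $1+\max_j\deg c_j/(m-j)$ [17]. Here this bound is $1+1/(2n)$.

Consider the admissible operator $W=W_0\partial^{-n}$. The right factors of $W_-$ are polynomials in $x$, and the left factors of $(W^{-1})_-=(\partial^nW_0^{-1})_-$ are the $f_j^{(n)}$. By (6), the minimal parameters of $W$ are entire of order at most $1+1/(2n)$. The solution is not classical by Theorem 2. ∎

## V. Nonsingular and periodic solutions

Write $\bar f(x,y,t)=\overline{f(\bar x,\bar y,\bar t)}$, and call $f$ real if $\bar f=f$. For minimal entire data, Lemma 1 shows that the singular points of $u$ are exactly the zeros of $\tau$.

**Nonsingular solutions of 2DKK of exponential type.**

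**Theorem 4.** *Let $u$ be a real solution of 2DKK given by an admissible Gram operator with parameters of exponential type. The following are equivalent.*

1. *The function $u$ has no singularity on some real line $y=y_0$, $t=t_0$.*
2. *The function $u$ has no singularity on $\mathbb R^3$.*
3. *One has $u=3\partial^2\ln\det\Omega$ with*
$$\Omega=\begin{pmatrix}C_++\int_{-\infty}^xa_+a_+^T\,dx'&\Theta\\ \Theta^T&-C_--\int_x^\infty a_-a_-^T\,dx'\end{pmatrix}. \tag{16}$$

*Here $a_\pm$ are columns of linearly independent real free functions of exponential type. At one real $(y_0,t_0)$ they satisfy $a_+\in L^2(-\infty,0)$ and $a_-\in L^2(0,\infty)$. The $C_\pm$ are constant real positive semidefinite matrices, and $\Theta$ is any real solution of (5) for $(a_+,a_-^T)$. Either block may be absent. Every such choice gives a real nonsingular solution.*

*Proof. Step 1: square integrability persists.* Let $f$ be free, of exponential type, and in $L^2(0,\infty)$ at $(y_0,t_0)$. Its Laplace transform $\hat f(k)$ at $(y_0,t_0)$ lies in the Hardy space of the right half-plane and continues holomorphically to a neighbourhood of infinity. For large $\varrho$,
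$$f=\frac1{2\pi i}\oint_{|k|=\varrho}\hat f(k)\,e^{kx-k^3(y-y_0)+9k^5(t-t_0)}\,dk.$$
Replace the right semicircle by the diameter $[-i\varrho,i\varrho]$. For real $y,t$, the diameter contributes an $L^2(\mathbb R)$ function by Plancherel's theorem. The left semicircle contributes $O(1/x)$ as $x\to+\infty$.

The same holds for all derivatives, locally uniformly in $(y,t)$. So $f$ and its derivatives lie in $L^2(0,\infty)$ and tend to zero as $x\to+\infty$. The other half-line is handled by reflecting $(x,y,t)$.

It follows that the diagonal blocks of (16) satisfy (5), so that (16) gives self-dual data. At every real point the first block is positive definite and the second is negative definite. Hence $\det\Omega\ne0$. This proves the last assertion and 3⇒2. The implication 2⇒1 is trivial, so assume 1.

*Step 2: comparison with the conjugate.* By Theorem 3 we may take $W$ with minimal self-dual data of exponential type. Since $u$ is real, $R=W^{-1}\bar W$ commutes with $D_1$. It is slow, so its coefficients do not depend on $x$ or $y$.

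The operator $WR_t\bar W^{-1}=L_2-\bar L_2$ is differential and has negative order. Hence $R_t=0$, and $R=r(\partial)$ with $r$ rational. The identities $R^*R=\bar RR=1$ give
$$r(k)r(-k)=1,\qquad r(k)\bar r(k)=1,\qquad\bar W^*W=r(\partial)^{-1}. \tag{17}$$
In particular, $r$ is real on the imaginary axis.

*Step 3: $r\geq0$ on the imaginary axis.* Write $1/r=q_1/q_2$ with polynomials $q_1,q_2$. On the given line, interpret $\partial^{-1}$ as $\int_{-\infty}^x$. The rules (4) remain valid, and hence so does $\bar W^*Wq_2(\partial)=q_1(\partial)$.

Let $\eta\in C_c^\infty(\mathbb R)$ and $\psi=q_2(\partial)\eta$, and impose the $N$ conditions $\int a\psi\,dx=0$. Then $W\psi$ has compact support. With $\hat\eta$ the Fourier transform, integration by parts gives
$$0\le\int|W\psi|^2dx=\int\bar\psi\;q_1(\partial)\eta\,dx=\frac1{2\pi}\int\frac{|q_2(i\xi)|^2}{r(i\xi)}\,|\hat\eta(\xi)|^2d\xi.$$
Suppose that $r(i\xi)<0$ on an interval. The last form is then negative definite on an $(N+1)$-dimensional space of Schwartz functions, and by density on such a subspace of $C_c^\infty$. That subspace contains a nonzero $\eta$ satisfying the $N$ conditions, which is impossible. So all zeros and poles of $r$ on the imaginary axis have even order.

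*Step 4: real data.* Let $m(k)$ be the order of $r$ at $k$. By (17), $m(-k)=m(\bar k)=-m(k)$. Define a rational function $\rho$, with $\rho(\infty)=1$, by prescribing its order at $k$:

- $m(k)$ in the open first and third quadrants;
- $m(k)/2$ on the imaginary axis;
- $0$ elsewhere.

Then $\rho(k)\rho(-k)=1$ and $r=\rho/\bar\rho$. So $V=W\rho(\partial)$ is real and $V^*V=1$.

As in Theorem 3, $V$ has minimal self-dual data of exponential type. The span of the components of $a$ is determined by $V$, so we may choose $a$ real. Then $Z=\bar\Omega-\Omega$ is constant and $a^T\Omega^{-1}Z\bar\Omega^{-1}\partial^{-1}a=V-\bar V=0$ up to sign. Hence $Z=0$, and $\Omega$ is real.

*Step 5: the block form.* On the given line, $\Omega(x)$ is real, symmetric, invertible and strictly increasing. Its signature $(n_+,n_-)$ is therefore constant.

Choose $n_+$-dimensional subspaces on which $\Omega(x)$ is positive, and let $E_+$ be a limit point of them in the Grassmannian as $x\to-\infty$. By monotonicity, every $\Omega(x)$ is nonnegative on $E_+$. By strict monotonicity, it is positive definite there. Letting $x\to+\infty$ gives in the same way an $n_-$-dimensional subspace $E_-$ on which every $\Omega(x)$ is negative definite. Thus $\mathbb R^N=E_+\oplus E_-$.

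The block on $E_+$ decreases to a limit $C_+\ge0$ as $x\to-\infty$, so $a_+\in L^2(-\infty,0)$. The block on $E_-$ is treated likewise. This gives (16) on the line. By Step 1 both sides of (16) satisfy (5), so they agree on $\mathbb R^3$. ∎

**Nonsingular solutions of 2DKK that are not classical.** Let $n\ge6$ be even and put $\zeta=e^{i\pi/(n+1)}$. The function
$$\phi(s)=\sqrt s\,K_{1/(2n+2)}\!\left(\frac{s^{n+1}}{n+1}\right),$$
where $K_\nu$ is the modified Bessel function, is entire and solves $\phi''=s^{2n}\phi$. It is positive for $s\geq0$ and decays like $e^{-s^{n+1}/(n+1)}$. Define the entire free functions
$$\Phi_j=\zeta^j\int_0^\infty\phi(s)\,e^{F(\zeta^js)}\,ds,\qquad f_j=\Phi_{j-1}-(1+\zeta)\Phi_j+\zeta\Phi_{j+1}\quad(j=1,\dots,n).$$

**Theorem 5.** *The function $u=3\partial^2\ln\operatorname{Wr}(f_1,\dots,f_n)$ is a real solution of 2DKK, is analytic on all of $\mathbb R^3$, and is not classical.*

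*Proof.* Take $P$ from (15). Since $Me^F=-i\partial_\lambda e^F$, we have $Pe^F=(\lambda^{2n}-\partial_\lambda^2)e^F$.

The function $\Phi_j$ is the integral of $\phi_j(\lambda)e^{F(\lambda)}$ over the ray $\zeta^j\mathbb R_+$, where $\phi_j(\lambda)=\phi(\zeta^{-j}\lambda)$. Each $\phi_j$ solves $\phi_j''=\lambda^{2n}\phi_j$. The combination $\phi_{j-1}-(1+\zeta)\phi_j+\zeta\phi_{j+1}$ has zero Cauchy data at the origin, so it vanishes identically.

Consequently, all boundary terms at $\lambda=0$ cancel when $f_j$ is integrated by parts. This gives $Pf_j=0$. All the rays used lie in the closed upper half-plane, where $|e^{i\lambda x}|\le1$ for $x\geq 0$. Repeated integration by parts then shows that, for real $y,t$, the $f_j$ and their derivatives decay faster than any power as $x\to+\infty$. Their Lagrange pairings are constant in $x$ and therefore vanish.

At the origin, $\partial^l\Phi_j=i^l\zeta^{j(l+1)}\int_0^\infty s^l\phi\,ds$, and this integral is positive. By Vandermonde's determinant, $\Phi_0,\dots,\Phi_{n+1}$ are independent. So are the $f_j$, and we have a seed.

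Let $f\in E_P$ be rapidly decaying in the above sense. Suppose that $f,f',\dots,f^{(n-1)}$ vanish at a real point $(x_1,y,t)$. Since $n$ is even and $M$ is real, symmetric and of order at most four,
$$0=\int_{x_1}^\infty\bar f\,Pf\,dx=\int_{x_1}^\infty\big(|f^{(n)}|^2+|Mf|^2\big)\,dx.$$
Hence $f=0$. Therefore the Wronskian has no real zeros.

The same argument shows that the rapidly decaying elements of $E_P$ form a space of dimension at most $n$. This space is thus the span of the $f_j$, and it is invariant under conjugation. So the Wronskian is real up to a constant factor. Theorems 1 and 2 complete the proof. ∎

**Periodic solutions.** We record two particular cases as illustrations.

For 2DKK, take distinct $k_1,\dots,k_N$ in the open first quadrant and put $\xi_j=k_jx-k_j^3y+9k_j^5t$. In (16) use only the first block, with $C_+=0$ and
$$(a_+)_j=e^{\operatorname{Re}\xi_j}\cos\theta_j,\qquad\theta_j=\operatorname{Im}\xi_j+\delta_j.$$
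Then $\det\Omega=e^{2\sum\operatorname{Re}\xi_j}\,T(\theta_1,\dots,\theta_N)$ with a trigonometric polynomial $T$. Since the real constants $\delta_j$ are arbitrary, $T>0$ on the whole torus. So $u=3\partial^2\ln T$ is a bounded nonsingular $N$-phase solution. For $N=1$,
$$u=3\partial^2\ln\Big(\frac{|k_1|}{\operatorname{Re}k_1}+\cos(2\theta_1-\arg k_1)\Big),$$
which is the nonsingular periodic wave of [4].

For 2DSK, take $b=(\cos\theta_1,\cos\theta_2)$ in (7), with $\theta_j=\omega_jx+\omega_j^3y+9\omega_j^5t$ and $\omega_1>\omega_2>0$. This gives the Pfaffian solution
$$u=6\partial^2\ln\Big(C+\frac{\omega_1-\omega_2}{\omega_1+\omega_2}\cos(\theta_1+\theta_2)+\frac{\omega_1+\omega_2}{\omega_1-\omega_2}\cos(\theta_1-\theta_2)\Big).$$
It is doubly periodic in $(x,y)$. Unlike the periodic 2DSK solutions of [4], it is nonsingular when the real constant $C$ exceeds the sum of the two amplitudes.

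## VI. Conclusions

Formula (13) gives every solution of 2DKK and 2DSK that comes from a degenerate kernel with holomorphic functional parameters satisfying the reduction. Symmetric determinants and Pfaffians exhaust these solutions for entire parameters of order at most one. They fail to do so for every larger bound on the order.

For 2DKK with parameters of exponential type, formula (16) lists all real nonsingular solutions, and regularity on one line implies regularity everywhere. Theorem 5 shows that real nonsingular solutions also exist outside the classical class.

We have not treated kernels of infinite rank or parameters that are only smooth. Nor have we obtained a nonsingularity criterion for 2DSK. There the matrix $\Omega$ is not monotone in $x$, and the examples of [11] indicate that a criterion must take a different form.
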